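\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{The number of distinct patterns in a random permutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a random permutation of length $n$ contains on average $(e^{-2}+O(1/n))2^n$ distinct patterns, and we find the limit law of this number. The mean number of length $k$ is asymptotic to $\binom nk e^{-2(n-k)/k}$ whenever $k/n^{2/3}\to\infty$. When $k$ is at least a fixed fraction of $n$, all patterns of length $k$ are asymptotically equally likely to appear. We also show that, for almost all permutations, the numbers of patterns of each length form a unimodal sequence.
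\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Notation}

We write $[n]=\{1,\dots,n\}$ and identify a permutation $\sigma\in S_n$ with the set of points $(i,\sigma(i))$. The \emph{taxicab distance} between $(x,y)$ and $(x',y')$ is $|x-x'|+|y-y'|$. The \emph{pattern} of a finite planar set, no two of whose points share a coordinate, is the permutation obtained by replacing each coordinate by its rank.

Throughout, $\sigma$ is a uniformly random element of $S_n$. An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$. Constants implied by $O(\cdot)$ are absolute unless a subscript says otherwise.

\section{Introduction}

One says that $\sigma$ \emph{contains} $\pi\in S_k$ if some $k$ of its points have pattern $\pi$. Let $P_k=P_k(\sigma)$ be the number of different $\pi\in S_k$ contained in $\sigma$, and put $P=P_0+\dots+P_n$. Clearly $P_k\le\binom nk$ and $P\le 2^n$. The sharpness of these bounds has been studied in two settings.

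\medskip
\noindent\emph{The best permutation.} Wilf asked how large $P$ can be. After work of Coleman \cite{C} and of Albert, Coleman, Flynn and Leader \cite{ACFL}, Miller \cite{M} showed that the maximum is $2^n-O(n^22^{n-\sqrt{2n}})$. Hegarty \cite{H} determined, to within one, the largest $n$ for which $P_k=\binom nk$ is possible. The exact answer is due to Bevan, Homberger and Tenner \cite{BHT}.

\medskip
\noindent\emph{The average permutation.} Blackburn, Homberger and Winkler \cite{BHW} found the limiting probability that $P_k=\binom nk$ when $n-k$ is fixed. However, almost all of $P$ comes from $k$ near $n/2$, where repetitions cannot be avoided. It had been conjectured that $\E P=(1-o(1))2^n$. Borr\'as-Serrano, Byrne, Godbole and Veimau \cite{BBGV} report that this is false and propose a weaker lower bound in its place. As far as we know, the asymptotic value of $\E P$ has remained open.

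\medskip
We determine it by means of the idea behind the upper bound in \cite{H}, which has its roots in \cite{C} and \cite{M}.

\begin{definition}
A point \emph{separates} two others if it lies strictly between them in at least one coordinate.
\end{definition}

If a set contains $u$, but contains neither $v$ nor any point separating $u$ from $v$, then exchanging $u$ for $v$ leaves its pattern unchanged. Two points at taxicab distance $d$ have at most $d-2$ separators, so close pairs produce repeated patterns. In \cite[Lemma 2.3]{H} this is used to show that some repetition must occur. We show that in a random permutation these exchanges account for nearly all repetitions, and we count them. Our main result is as follows.

\begin{theorem}\label{mean}
There is an absolute constant $C$ such that, for $C\sqrt n\le k\le n$,
\begin{equation}\label{meank}
\E P_k=\binom nk\exp\left(-\frac{2(n-k)}{k}+O\Big(\frac{n^2}{k^3}\Big)\right).
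\end{equation}
Consequently,\footnote{This excludes any lower bound $(c+o(1))2^n$ with $c>e^{-2}$. We recall the value $c=1/2$ being claimed in \cite{BBGV}. Such a claim would be incompatible with the short argument of subsection 2.2.}
\begin{equation}\label{meanall}
\E P=\big(e^{-2}+O(1/n)\big)2^n.
\end{equation}
\end{theorem}

The quantity $\E P_k$ is the sum, over $\pi\in S_k$, of the probability that $\sigma$ contains $\pi$. Pratt \cite{P} showed that every $\pi\in S_k$ lies in exactly $k^2+1$ permutations of length $k+1$. Ray and West \cite{RW} showed that for length $k+2$ the count depends on $\pi$, and gave asymptotics for fixed $n-k$. Our second result allows $n-k$ to grow linearly with $n$.

\begin{theorem}\label{each}
Fix $\delta>0$. As $n\to\infty$, uniformly over $\delta n\le k\le n$ and over all $\pi\in S_k$,
\[
\Pr(\sigma\text{ contains }\pi)=(1+o(1))\,\frac1{k!}\binom nk e^{-2(n-k)/k}.
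\]
\end{theorem}

The third result concerns typical rather than average behaviour. Vatter \cite[Conjecture 2.1]{V} records the conjecture that $P_0,\dots,P_n$ is unimodal for every permutation. We do not settle that conjecture, but we prove it for almost all permutations.

\begin{theorem}\label{typ}
{\rm(i)} Let $N_2,N_3,\dots$ be independent Poisson variables with $\E N_d=2(d-1)$. Then $P/2^n$ converges in distribution to $\prod_{d\ge2}(1-2^{-d})^{N_d}$.

{\rm(ii)} With high probability, the sequence $P_0,P_1,\dots,P_n$ is unimodal.
\end{theorem}

Besides the exchange idea, we borrow the decomposition of a repetition into monotone chains from \cite{BHT}. The Poisson behaviour of close pairs is essentially that found in \cite{BHW}, and the induction in subsection 2.1 is the one used to prove the Lov\'asz local lemma. What we add is control of the repetitions that are \emph{not} exchanges (Lemmas \ref{count} and \ref{struct}). The three theorems are proved in Sections 2--4, and Section 5 lists some questions that remain.

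\section{Proof of Theorem \ref{mean}}

Put $m=n-k$. We may assume $m\geq1$. Generate $\sigma$ as the pattern of $n$ independent uniform points of the unit square. Let $S$ consist of the first $k$ of them, and call the other $m$ points \emph{extra}. List $S$ from left to right as $e_1,\dots,e_k$, and let $\pi$ be its pattern.

Order the $k$-subsets of the $n$ points lexicographically by their sorted horizontal coordinates. Call $S$ \emph{leftmost} if no earlier subset has the same pattern. Each pattern in $\sigma$ has exactly one leftmost occurrence, so
\begin{align}
\E P_k&=\binom nk\Pr(S\text{ is leftmost}),\label{red1}\\
\Pr(\sigma\text{ contains }\pi)&=\frac1{k!}\binom nk\Pr(S\text{ is leftmost}\mid\pi).\label{red2}
\end{align}

Let $\F$ be the set of points $z$ in the square that lie to the left of some $u\in S$ and are not separated from $u$ by any point of $S$. The coordinates of $S$ cut the two sides of the square into gaps of lengths $X_0,\dots,X_k$ and $Y_0,\dots,Y_k$. The vectors $X$ and $Y$ are uniform on the simplex, and $X,Y,\pi$ are independent. The area $A$ of $\F$ satisfies
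\begin{equation}\label{area}
A=\sum_{r=1}^kX_{r-1}\big(Y_{\pi(r)-1}+Y_{\pi(r)}\big),\qquad \E(A\mid\pi)=\frac{2k}{(k+1)^2}.
\end{equation}
If an extra point lies in $\F$, an exchange shows that $S$ is not leftmost.

\begin{definition}
A \emph{copy} of $S$ is a set $S'\ne S$ with the same pattern. Let $\varphi:S\to S'$ be the bijection preserving order in both coordinates. A point $u\in S$ is \emph{fixed} if $\varphi(u)=u$ and \emph{moved} otherwise. Draw an arc from each moved $u$ to $\varphi(u)$, and call the connected pieces of the resulting graph \emph{chains}.

The two \emph{spans} of a chain are the smallest intervals containing its horizontal and its vertical coordinates. Two chains are \emph{linked} if their horizontal spans meet or their vertical spans meet. This relation divides the chains into \emph{components}. The copy is \emph{connected} if there is just one component.
\end{definition}

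A copy is earlier than $S$ exactly when the leftmost moved point moves to the left.

\begin{lemma}\label{chains}
Let $S'$ be a copy of $S$.

{\rm(i)} There are $|S'\setminus S|$ chains. Each is a path from $S\setminus S'$ to $S'\setminus S$, monotone in both coordinates, and neither of its spans contains the corresponding coordinate of a fixed point.

{\rm(ii)} Applying $\varphi$ on one component, and fixing the rest of $S$, gives a connected copy.

{\rm(iii)} If $S'$ is earlier than $S$ and has one chain, then the point of $S'\setminus S$ lies in $\F$.
\end{lemma}

\begin{proof}
(i) Since $\varphi$ preserves both orders, consecutive arcs point the same way in each coordinate. A moved point of $S\cap S'$ has one incoming and one outgoing arc, so the chains are paths as described. If a fixed point $w$ separated $u$ from $\varphi(u)$, then $\varphi$ would reverse the order of $u$ and $w$.

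(ii) Let $u\in S$ belong to the component and let $w\in S$ lie outside it. Then $w$ is outside both spans of the chain through $u$. So $w$ compares with $u$ and with $\varphi(u)$ in the same way, and the new map preserves both orders.

(iii) Let $u\to z$ be the last arc of the chain. Then $z$ is to the left of $u$. By (i), neither a fixed point nor a point of the chain separates them.
\end{proof}

\subsection{Proof of Lower Bound}

We begin by showing that connected copies with several moved points are rare.

\begin{lemma}\label{count}
There is an absolute constant $K\geq1$ with the following property. Let $1\le j\le M\le k$, and let $Z$ be a specified set of $j$ extra points. The probability that $S$ has a connected copy with $M$ moved points and $S'\setminus S=Z$ is at most $j!\,k^{1-j}(K/k)^M$.
\end{lemma}

\begin{proof}
Let $\rho\in S_{k+j}$ be the pattern of $S\cup Z$. The $(k+j)!\binom{k+j}{j}$ possibilities for $\rho$, with the subset $S$ marked, are equally likely. We bound the number of triples $(\rho,S,S')$ of the required kind.

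Label the $k-M$ fixed points by $0$. Give each of the other $M+j$ points one of three nonzero labels, according as it lies in $S$ only, in $S'$ only, or in both. Reading the labels from left to right, and from bottom to top, gives two words. Each word determines the action of $\varphi$ on ranks in its own direction, and hence the chains. To recover the triple from the two words, it is enough to match up their chains and their fixed points. This can be done in at most $j!\,(k-M)!$ ways.

Suppose the two words have $a$ and $b$ maximal runs of nonzero labels. By Lemma \ref{chains}(i), each chain lies within one run of each word, and linked chains share a run. Taking the runs as vertices and the chains as edges, we obtain a connected graph. Therefore
\[
a+b\le j+1.
\]
The number of words with $a$ runs is at most
\[
3^{M+j}\binom{M+j-1}{a-1}\binom{k-M+1}{a}\le 6^{M+j}\,\frac{k^a}{a!}.
\]
The quantity $k^s/s!$ increases for $s\le k$, and $j\le k$. Hence
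\[
\frac{k^{a+b}}{a!\,b!}\le 2^{a+b}\frac{k^{a+b}}{(a+b)!}\le 2^{j+1}\frac{k^{j+1}}{j!}.
\]
There are at most $j^2$ choices of $(a,b)$, and $j\le M$. So the number of triples is at most $K_0^Mk^{j+1}(k-M)!$ for an absolute constant $K_0$. Finally,
\[
\frac{(k+j)!}{(k-M)!}\ge k^j\Big(\frac ke\Big)^M\qquad\text{and}\qquad\binom{k+j}j\ge\frac{k^j}{j!},
\]
which proves the lemma with $K=eK_0$.
\end{proof}

Call a single extra point \emph{bad} if it lies in $\F$. Call a set of $j\ge2$ extra points \emph{bad} if it equals $S'\setminus S$ for a connected copy $S'$. If $S$ has an earlier copy, then the component of the leftmost moved point gives an earlier connected copy. Thus, by Lemma \ref{chains}, $S$ is leftmost whenever nothing is bad.

Let $W_j$ be the probability, given $S$, that $j$ specified extra points form a bad set. Then $W_1=A$. We have $k\geq C^2$ and $m/k^2\le C^{-2}$, so for large $C$ we can sum Lemma \ref{count} over $M\ge j$ to get $\E W_j\le 2\,j!\,k(K/k^2)^j$. Define
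\[
\theta=\sum_{j\ge1}\binom{m-1}{j-1}2^{j-1}W_j.
\]
Its mean $\bar\theta$ satisfies
\begin{equation}\label{theta}
\bar\theta\le\frac2k+\frac Kk\sum_{j\ge2}2j\Big(\frac{2Km}{k^2}\Big)^{j-1}=\frac2k+O\Big(\frac m{k^3}\Big).
\end{equation}
In particular $\bar\theta=O(1/k)$, and $\bar\theta\le1/4$ if $C$ is large.

Fix $S$ with $\theta\le1/2$. Let $q_t$ be the probability that the first $t$ extra points include no bad set. We show by induction that $q_{t+1}\ge(1-\theta)q_t$ for $0\le t<m$. Suppose a bad set first appears when point $t+1$ is added. It consists of that point and $j-1$ earlier ones, for some $j$, and the other $t-j+1$ earlier points include no bad set. By independence and the induction hypothesis,
\[
q_t-q_{t+1}\le\sum_{j=1}^{t+1}\binom t{j-1}W_j\,q_{t-j+1}\le q_t\sum_{j=1}^{t+1}\binom t{j-1}2^{j-1}W_j\le\theta q_t.
\]
Hence $q_m\ge(1-\theta)^m$.

Now average over $S$, using the inequalities of Jensen and Markov:
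\begin{align*}
\Pr(S\text{ is leftmost})&\ge\E\max(1-\theta,0)^m-2^{-m}\Pr(\theta>1/2)\\
&\ge(1-\bar\theta)^m-2^{1-m}\bar\theta\;\ge\;(1-2\bar\theta)(1-\bar\theta)^m.
\end{align*}
By \eqref{theta}, the logarithm of the last expression is at least
\[
-\frac{2m}k-O\Big(\frac{m^2}{k^3}+\frac m{k^2}+\frac1k\Big)=-\frac{2m}k-O\Big(\frac{n^2}{k^3}\Big).
\]
With \eqref{red1}, this is the lower bound in \eqref{meank}.

\subsection{Proof of Upper Bound}

Here we condition on an arbitrary $\pi$. If $S$ is leftmost then all extra points avoid $\F$. This has probability $\E(1-A)^m\le\E e^{-mA}$. Write $A=A'+A''$, where
\[
A'=\sum_rX_{r-1}Y_{\pi(r)-1},\qquad A''=\sum_rX_{r-1}Y_{\pi(r)}.
\]
The uniform distribution on a simplex is negatively associated \cite{JP}. In particular,
\[
\E\prod_if_i(X_i)\le\prod_i\E f_i(X_i)
\]
for nonnegative, nonincreasing functions $f_i$. Apply this first to $X$ with $Y$ fixed, and then to $Y$. It follows that $\E e^{-2mA'}$ and $\E e^{-2mA''}$ are both at most $(\E e^{-2mX_0Y_0})^k$. By Cauchy--Schwarz, so is $\E e^{-mA}$.

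We have $\E X_0=1/(k+1)$ and $\E X_0^2\le2/k^2$. The inequality $e^{-x}\le1-x+x^2/2$ for $x\geq0$ therefore gives
\begin{equation}\label{upper}
\begin{split}
\Pr(S\text{ is leftmost}\mid\pi)&\le\Big(1-\frac{2m}{(k+1)^2}+\frac{8m^2}{k^4}\Big)^k\\
&\le\exp\Big(-\frac{2m}k+\frac{4m}{k^2}+\frac{8m^2}{k^3}\Big).
\end{split}
\end{equation}
This completes the proof of \eqref{meank}.

To deduce \eqref{meanall}, let $g$ be a smooth function on $[0,1]$ that equals $e^{-2(1-p)/p}$ for $p\ge1/4$. The lengths $k<n/4$ account for an exponentially small fraction of all subsets. So \eqref{meank} gives $2^{-n}\E P=\E g(B/n)+O(1/n)$, where $B$ is binomial with parameters $n$ and $1/2$. By Taylor's theorem, $\E g(B/n)=g(1/2)+O(1/n)=e^{-2}+O(1/n)$. \qed

\section{Proof of Theorem \ref{each}}

We keep the model of Section 2 and condition on $\pi$. The upper bound follows from \eqref{red2} and \eqref{upper}. For the lower bound, Lemma \ref{count} is not available, since it averages over $\pi$, and a periodic $\pi$ can have many copies with long chains. We show that these nearly always come with an extra point in $\F$.

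The \emph{role set} of a copy is $T=\{t\in[k]:\varphi(e_t)\notin S\}$.

\begin{lemma}\label{roles}
Let $T\subseteq[k]$ have size $j$, and let $Z$ be a specified set of $j$ extra points. Given $\pi$, the probability that $S$ has a copy with role set $T$ and $S'\setminus S=Z$ is at most $(16/k)^j/\binom kj$.
\end{lemma}

\begin{proof}
There are $\binom{k+j}j^2j!\ge k^j\binom kj$ equally likely possibilities for the pattern of $S\cup Z$ with $S$ marked. For $t\in T$, the horizontal rank of $\varphi(e_t)$ in $S\cup Z$ is $t+c_t$, where $c_t$ counts the points of $S\setminus S'$ to its left. The $c_t$ are nondecreasing and lie between $0$ and $j$, so they can be chosen in at most $\binom{2j}j\le4^j$ ways. The same holds vertically. These choices locate $Z$, and the rest is determined by $\pi$.
\end{proof}

Fix $j$. A \emph{progression with step $(s,h)$}, where $1\le s,|h|\le j$, is a sequence of points of $\pi$ in which each is obtained from the previous one by adding $(s,h)$. For a given step, the maximal progressions partition the points of $\pi$. Put $L_i=\lfloor\log k\rfloor^{4^i}$ and $\Lambda=L_{2j^2+1}$.

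\begin{definition}
A $j$-element set $T\subseteq[k]$ is \emph{regular} if the following hold.

(a) The elements of $T$ are more than $\Lambda$ away from each other and from $1$ and $k$. The same is true of $\pi(T)$.

(b) For $0\le i\le 2j^2$, no element of $T$ is within $L_i^2$ of the horizontal coordinate of an endpoint of a maximal progression having at least $L_i^3$ points.
\end{definition}

For each step there are at most $k/L_i^3$ such progressions, so (b) excludes only $O_j(k/\log k)$ elements of $[k]$. Condition (a) excludes a fraction $O_j(\Lambda/k)$ of the sets. Hence the fraction of irregular sets tends to $0$ as $k\to\infty$, uniformly in $\pi$.

\begin{lemma}\label{struct}
Let $k$ be large in terms of $j$. If an earlier copy $S'$ has a regular role set $T$ of size $j$, then some point of $S'\setminus S$ lies in $\F$.
\end{lemma}

\begin{proof}
Let $D=\{d:e_d\notin S'\}$. For $r\notin T$ we have $\varphi(e_r)=e_{\psi(r)}$, where $\psi$ is the increasing bijection from $[k]\setminus T$ to $[k]\setminus D$. Define the offsets
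\[
\alpha(r)=r-\psi(r),\qquad \beta(\pi(r))=\pi(r)-\pi(\psi(r)).
\]
Comparing ranks gives $\alpha(r)=|\{t\in T:t<r\}|-|\{d\in D:d<\psi(r)\}|$. Thus $|\alpha|\le j$, and if $r$ is more than $j$ away from $D$ then
\begin{equation}\label{offset}
\alpha(r)=|\{t\in T:t<r\}|-|\{d\in D:d<r\}|.
\end{equation}
The same statements hold for $\beta$, with $\pi(T)$ and $\pi(D)$ in place of $T$ and $D$.

There are at most $2j^2$ numbers of the form $|t-d|$ or $|\pi(t)-\pi(d)|$ with $t\in T$ and $d\in D$. So we may choose $L=L_i$, with $0\le i\le2j^2$, such that none of them lies in $(L,L^4]$.

\medskip
\noindent{\sc Case 1:} \emph{every $t\in T$ has an element of $D$ within distance $L$.}

By (a), this pairs off $T$ with $D$. Then \eqref{offset} shows that $e_r$ is fixed unless $r$ is within $2L$ of $T$. Consequently the chain ending with the arc $e_t\to\varphi(e_t)$ has at most $4L+1$ arcs. Each arc passes at most $j$ points of $S$ in each coordinate. By (a) again, no two chains are linked. Now apply Lemma \ref{chains}(ii) and (iii) to the chain through the leftmost moved point.

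\medskip
\noindent{\sc Case 2:} \emph{some $t\in T$ has no element of $D$ within distance $L^4$.}

By \eqref{offset} and (a), there are integers $s,h,h'$ such that
\begin{align*}
\alpha(t+x)&=s,&\alpha(t-x)&=s-1&&\text{for }1\le x\le L^4/2,\\
\beta(\pi(t)+y)&=h,&\beta(\pi(t)-y)&=h'&&\text{for }2L\le y\le L^4/2.
\end{align*}
Only one element of $\pi(T)$ lies between the two ranges of values, so $h'\ge h-1$.

We will prove that $\varphi(e_t)$ lies, in both coordinates, between two points of $S$ that are consecutive in both coordinates. This implies $\varphi(e_t)\in\F$. The assertion and the hypotheses we use are invariant under reflections. A left--right reflection replaces $s$ by $1-s$, so we may assume $s\ge1$. We may also assume $\pi(t+s)>\pi(t)$.

The points with indices $t+is$, for $0\le i\le L^4/(2j)$, lie on one chain. Their values therefore increase, in steps of at most $j$. For $i\ge2L$ these steps equal $h$, so $1\le h\le j$. We obtain a progression with step $(s,h)$ and at least $L^3$ points, starting within $2Lj$ of $t$. By (b) it extends to the left of $t-L^2$. Hence
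\begin{equation}\label{prog}
\pi(t+is)=\pi(t)+ih\qquad(|i|\le L^2/j).
\end{equation}
We claim that
\begin{equation}\label{run}
\pi(r)-\pi(t)=r-t\qquad(|r-t|\le j).
\end{equation}

If $s=1$, then $e_{t-2L}$ is fixed, and its value is $\pi(t)-2Lh$. So $h'=0$, whence $h=1$, and \eqref{run} follows from \eqref{prog}.

Suppose $s\ge2$, and note that $0\le h'\le j$. Start from the index $t-is$, where $2L\le i\le2L+s-1$, and apply $\psi$ repeatedly. This gives
\begin{equation}\label{two}
\pi\big(t-is-a(s-1)\big)=\pi(t)-ih-ah'\qquad\big(0\le a\le L^4/(4j)\big).
\end{equation}
The choices $(i,a)=(2L+s-1,0)$ and $(2L,s)$ give the same index, so $(s-1)h=sh'$. Thus $s$ divides $h$, while $h'\ge h-1$ forces $h\le s$. It follows that $h=s$ and $h'=s-1$.

The indices in \eqref{two} include every $r$ with $3Lj\le t-r\le L^4/(4j)$, since $is$ runs through all residues modulo $s-1$. For these $r$ we now have $\pi(r)-\pi(t)=r-t$. This is a progression with step $(1,1)$ and at least $L^3$ points, ending within $3Lj$ of $t$. By (b) it extends beyond $t+L^2$, which proves \eqref{run}.

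By \eqref{run}, $e_t$ lies between $e_{t-1}$ and $e_{t+1}$ in both coordinates. So $\varphi(e_t)$ lies between their images, $e_{t-s}$ and $e_{t-s+1}$. By \eqref{run} again, these two points are consecutive in both coordinates.
\end{proof}

We can now finish the proof. Let $\varepsilon_j(k)$ be the largest fraction of irregular $j$-sets over all $\pi\in S_k$. Set $\varepsilon_j(k)=1$ if $k$ is too small for Lemma \ref{struct}. By Lemmas \ref{roles} and \ref{struct}, the probability that all extra points avoid $\F$ and yet $S$ is not leftmost is at most
\[
\sum_{j\ge1}\binom mj\Big(\frac{16}k\Big)^j\varepsilon_j(k)\le\sum_{j\ge1}\frac{(16/\delta)^j}{j!}\,\varepsilon_j(k).
\]
This tends to $0$ by dominated convergence. By \eqref{area} and Jensen's inequality, all extra points avoid $\F$ with probability at least $(1-2/k)^m=e^{-2m/k}+o(1)$. Since $e^{-2m/k}\ge e^{-2/\delta}$, the lower bound follows from \eqref{red2}. \qed

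\section{Proof of Theorem \ref{typ}}

We return to the integer coordinates of $\sigma$. Let $\nu_d$ be the number of pairs of points at taxicab distance $d$. Up to sign there are $2(d-1)$ possible difference vectors. Each has at most $(n-1)^2$ placements, and each placement occurs with probability $1/(n(n-1))$. Hence
\begin{equation}\label{nu}
\E\nu_d\le2(d-1).
\end{equation}

Put $L=\lceil(\log n)^2\rceil$. Call a pair $f$ \emph{close} if its distance $d(f)$ is at most $L$. Its \emph{block} $B(f)$ consists of the pair together with its separators.

\begin{lemma}\label{blocks}
With high probability the following hold.

{\rm(i)} There are at most $L^3$ close pairs, and $\sum_f(2/3)^{d(f)-2}\le\log_2\log n$.

{\rm(ii)} The blocks of close pairs are disjoint, and $|B(f)|=d(f)$ for each of them.
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{nu} and Markov's inequality. If (ii) fails, then one of the following occurs.
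\begin{itemize}
\item Three points lie within $2L$ of one another in both coordinates.
\item There are two disjoint close pairs, and a point of one separates the other.
\item There are two disjoint close pairs, and a fifth point separates both.
\end{itemize}
In each case we have $t\in\{3,4,5\}$ points whose $2t$ coordinates are determined by $t-1$ of them, up to $L^{O(1)}$ choices. A given set of $t$ points lies in $\sigma$ with probability $O(n^{-t})$. So (ii) fails with probability $L^{O(1)}/n$.
\end{proof}

Assume from now on that the conclusions of Lemma \ref{blocks} hold. If a subset of $\sigma$ meets $B(f)$ in a single point, and that point belongs to $f$, we may exchange it for the other point of $f$. Call two subsets \emph{equivalent} if they differ by such exchanges. Equivalent subsets have the same pattern. Let $R_k$ be the number of equivalence classes of $k$-subsets, and put $N=n-\sum_fd(f)$. Since the blocks are disjoint,
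\begin{equation}\label{gf}
\sum_kR_kq^k=(1+q)^N\prod_f\big((1+q)^{d(f)}-q\big).
\end{equation}

\begin{lemma}\label{approx}
With high probability, $(1-n^{-2})R_k\le P_k\le R_k$ for all $k\ge n/3$.
\end{lemma}

\begin{proof}
The upper bound is immediate. Call a subset $S$ \emph{wild} if it has a copy in which some point moves a taxicab distance greater than $L$.

Suppose $S$ is not wild, and consider a copy of it. Each moved $u$ forms a close pair $f$ with $\varphi(u)$. The separators of $f$ belong to no close pair, so they cannot be moved. By Lemma \ref{chains}(i) they are not in $S$. Nor is $\varphi(u)$ in $S$, since it could only be sent to $u$, and this would reverse their order. So every copy of $S$ is equivalent to $S$. It follows that $R_k-P_k$ is at most the number of wild $k$-subsets.

Now let $S$ be a random $k$-subset of the random permutation $\sigma$, as in Section 2, so that $m\le2k$. If $S$ is wild, then by Lemma \ref{chains}(ii) a connected copy shows this. By Lemma \ref{count}, a connected copy with at least $7$ moved points exists with probability at most
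\[
\sum_{M\ge7}\sum_{j=1}^Mk\Big(\frac mk\Big)^j\Big(\frac Kk\Big)^M=O(n^{-6}).
\]
If a copy with at most $6$ moved points moves $u$ further than $L$, then at most $6$ points of $S$ separate $u$ from $\varphi(u)$. So some $\ell=\lfloor L/2\rfloor$ consecutive positions, or $\ell$ consecutive values, include at most $6$ points of $S$. The positions of $S$ form a uniform $k$-subset of $[n]$, and so do its values. This event therefore has probability at most $2n\binom\ell6(2/3)^{\ell-6}=O(n^{-6})$.

By Markov's inequality and a union bound over $k$, with high probability $R_k-P_k\le n^{-3}\binom nk$ for all $k\ge n/3$.

It remains to bound $R_k$ from below. The class of $S$ has $2^{x(S)}$ members, where $x(S)$ is the number of available exchanges. An exchange at $f$ requires $S$ to miss $d(f)-2$ separators. Hence the average of $x(S)$ over $k$-subsets is at most $\sum_f(2/3)^{d(f)-2}\le\log_2\log n$. Jensen's inequality gives $R_k=\sum_S2^{-x(S)}\ge\binom nk/\log n$, and the lemma follows.
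\end{proof}

\subsection{Proof of the Limit Law}

The lengths $k<n/3$ contribute $o(2^n)$ to both $\sum P_k$ and $\sum R_k$. By \eqref{gf} and Lemma \ref{approx}, with high probability
\[
\frac P{2^n}=\prod_{d=2}^L(1-2^{-d})^{\nu_d}+o(1).
\]
By \eqref{nu}, dropping the factors with $d>d_0$ changes the product by at most $\sum_{d>d_0}2(d-1)2^{-d}$ in expectation. This tends to $0$ as $d_0\to\infty$. It therefore suffices to show that $(\nu_2,\dots,\nu_{d_0})$ converges in distribution to $(N_2,\dots,N_{d_0})$.

Fix $d_1,\dots,d_r$, and count ordered lists of $r$ distinct pairs at these distances. Lists of disjoint pairs have $(1+o(1))\prod_i2(d_i-1)n^2$ placements, each occurring with probability $(1+o(1))n^{-2r}$. If the pairs are not disjoint, they form a graph with $t$ vertices and $c<t/2$ connected components. Such lists contribute $O_{r,d_0}(n^{2c-t})=o(1)$ in expectation. So all mixed factorial moments converge to those of the $N_d$, which proves part (i).

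\subsection{Proof of Unimodality}

Pouzet and Rosenberg \cite[Corollary 2.11]{PR} proved that, in any relational structure on $n$ elements, the number of isomorphism types of $k$-element substructures is nondecreasing for $k\le n/2$. So $P_k\le P_{k+1}$ for $k<n/3$, and we need only consider $k\ge n/3$.

Put $H=L^4$, so that $n-N\le H$. By \eqref{gf},
\[
R_k=\sum_{i=0}^{n-N}Q_i\binom N{k-i},\qquad\text{with all }Q_i\ge0.
\]
For $t=k-i$ in this sum, $N-2t$ differs from $n-2k$ by at most $H$. For $0\le t\le N$ we have the identities
\begin{align}
\binom N{t+1}-\binom Nt&=\binom Nt\frac{N-2t-1}{t+1},\label{d1}\\
\binom N{t+1}-2\binom Nt+\binom N{t-1}&=\binom Nt\frac{(N-2t)^2-N-2}{(t+1)(N-t+1)}.\label{d2}
\end{align}
We apply them term by term, with $n$ large, and use Lemma \ref{approx}.

If $n/3\le k\le n/2-H$, then \eqref{d1} gives $R_{k+1}\ge(1+1/n)R_k$. Hence $P_{k+1}>P_k$.

If $n/2+H\le k<n$, then \eqref{d1} gives $R_{k+1}\le(1-1/n)R_k$. Hence $P_{k+1}<P_k$.

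If $|k-n/2|\le H+1$, then $(N-2t)^2=o(n)$, and the fraction in \eqref{d2} is $-(4+o(1))/n$. Hence
\[
P_{k+1}-2P_k+P_{k-1}\le R_{k+1}-2R_k+R_{k-1}+2n^{-2}R_k<0.
\]

So the sequence is nondecreasing up to a central window, strictly concave across that window, and decreasing after it. This proves part (ii). \qed

\section{Discussion}

The limit in Theorem \ref{typ}(i) is not constant, so $P$ is not concentrated around its mean. Its value is governed by the few closest pairs of points. A pair that is adjacent in both position and value, for example, costs a factor $3/4$.

Theorem \ref{mean} gives an asymptotic formula when $k/n^{2/3}\to\infty$. The upper bound \eqref{upper} holds for each individual pattern in that range, but our lower bound for individual patterns needs $k\ge\delta n$. Does Theorem \ref{each} hold throughout the larger range? One way to prove this would be a quantitative form of Lemma \ref{struct} for growing $j$.

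When $k$ has order $\sqrt n$, connected copies with several moved points contribute on the same scale as exchanges. We do not know the exponential growth rate of $\E P_k/k!$ in this regime.

Finally, the unimodality conjecture of \cite{V} is not resolved here for every permutation. Our argument needs the close pairs to be few and isolated. It says nothing about, for instance, layered permutations, where close pairs are everywhere.

\end{document}
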